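\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\PP{\mathcal P}
\newcommand\io{\mathit{IOpen}}
\newcommand\CS{\mathit{CS}}
\newcommand\dio{\mathrm D_}
\newcommand\sset{\subseteq}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\sol{Sol}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prob}[Thm]{Problem}
\newtheorem*{Cl}{Claim}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exm}[Thm]{Example}
\renewcommand\labelenumi{(\roman{enumi})}

\title{Diophantus out of order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that it is decidable whether a system of Diophantine equations has a solution in a model of open induction
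without the order relation, answering a question of Kovalyov. In fact, the whole universal fragment of this theory is
decidable. The first result survives the addition of induction for inequalities $t\le s$, which leaves the theory one
schema short of~$\io$. The proof replaces the point at infinity in Je\v r\'abek's treatment of Robinson's arithmetic by a
thin complex sector. Using term models, we also complete the answer to Friedman's question on the relations between
induction for $=$, $\ne$, $\le$, and~$\nleq$.
\end{abstract}

\section{Introduction}

Hilbert's tenth problem has a version for each theory $T$ of arithmetic: is there an algorithm that tells which
Diophantine equations have a solution in some model of~$T$? There is none for consistent extensions of
$I\Delta_0+\mathit{EXP}$, where the MRDP theorem can be formalized~\cite{gd}, and Kaye~\cite{kaye} lowered this threshold
to~$IU_1^-$. For the theory $\io$ of quantifier-free induction, the question goes back to Shepherdson~\cite{sh64}; see
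\cite{wil,vdd} for partial results.

At the bottom of the scale, Je\v r\'abek~\cite{jer} found an algorithm for Robinson's arithmetic~$Q$. He sends the
variables to a ``black hole'', an absorbing point~$\infty$. If this does not solve the equation, he extracts a bound on
some standard values, and he satisfies the remaining constraints in a term model. His argument also covers all extensions
of $Q+0\cdot x=0$ that hold in the semiring $\N^\infty=\N\cup\{\infty\}$, and Kovalyov~\cite{kov} used the same model to
handle induction for equations. To our knowledge, this is as far as decidability has been taken. No model with an
absorbing point satisfies $Sx\ne x$, so the method seems to stop as soon as we allow induction for inequations.

We will see that it goes much further. Let us fix the theories involved.
\begin{Def}
We work in the language $L_Q=\langle0,S,+,\cdot\rangle$. The theory $Q$ has axioms
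\begin{gather*}
Sx\ne0,\qquad Sx=Sy\to x=y,\qquad x=0\lor\exists y\,Sy=x,\\
x+0=x,\qquad x+Sy=S(x+y),\qquad x\cdot0=0,\qquad x\cdot Sy=x\cdot y+x.
\end{gather*}
We write $t\le s$ for $\exists r\,(r+t=s)$. If $X\sset\{=,\ne,\le,\nleq\}$, then $I(X)$ is $Q$ with the axioms
\[\varphi(0)\land\forall x\,(\varphi(x)\to\varphi(Sx))\to\forall x\,\varphi(x)\]
for all formulas $\varphi$ of the form $t\mathrel\rho s$ with $\rho\in X$, parameters allowed. The theory $\io(=)$ has
induction for Boolean combinations of equations, and $\io$ for Boolean combinations of equations and inequalities.

Let $\dio T$ be the set of finite systems of equations between $L_Q$-terms that have a solution in some model of~$T$.
\end{Def}

The order-free theory $\io(=)$ has been studied since Shoenfield~\cite{shoe} and Shepherdson~\cite{sh65,sh67}, and
recently by Hetzl and Weiser~\cite{hw} in connection with automated theorem proving. Friedman~\cite{fom} asked how the
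four theories $I(=)$, $I(\ne)$, $I(\le)$, $I(\nleq)$ are related. Kovalyov~\cite{kov} proved that together they give~$\io$,
and separated several of them, but left undecided whether $I(\ne)$ proves $I(=)$, and whether $I(\nleq)$ proves any of the
other three. He also asked about decidability of the Diophantine problem for these fragments, including $I(=,\ne)$ and
$\io(=)$, and whether the last two coincide.

Our main result is that $\dio T$ is decidable for every theory $T$ between $I(=,\ne)$ and $\io(=)+I(\le)$
(Theorem~\ref{thm:dio}), and in fact lies in NEXP (Theorem~\ref{thm:nexp}). Adding $I(\nleq)$ to any of these theories
yields all of~$\io$. For $\io(=)$, we can decide the provability of arbitrary universal sentences
(Theorem~\ref{thm:univ}). We then answer Friedman's question in full: his four theories are pairwise incomparable, and
their combinations give exactly ten theories, counting~$Q$ (Theorem~\ref{thm:ten}).

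The plan is that of~\cite{jer}, except that the black hole gets an interior: we replace $\infty$ by the set of infinite
complex numbers with infinitesimal argument. Whether a system can be solved there is a question about real closed fields.
If it cannot, one of the variables is standard and effectively bounded. For Friedman's question, we adapt the term models
of~\cite{jer} so that they satisfy induction for negated atomic formulas.

\section{Inside the black hole}

All rings are commutative and unital. Let $\CS$ be $Q$ together with the axioms of commutative semirings (with unit $S0$)
and cancellation, $x+z=y+z\to x=y$. The usual inductive proofs show that $I(=)$ proves the semiring axioms and $I(\ne)$
proves cancellation, so $I(=,\ne)\vdash\CS$. A model of $\CS$ embeds in its ring of differences. We can therefore write
equations in the form $f=0$, where $f$ is an integer polynomial.

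\subsection{Cones}

We first describe the nonstandard parts of models of~$\CS$.
\begin{Def}
A \emph{cone} in a ring $R$ is a set $C\sset R$ such that
\[0\notin C,\qquad C+C\sset C,\qquad C\cdot C\sset C,\qquad C+\Z\sset C.\]
If $C\ne\varnothing$, then $R$ has characteristic~$0$ and $C\cap\Z=\varnothing$. We then put $M(C)=\N\cup C$, with the
operations of~$R$ and $Sx=x+1$.
\end{Def}
Clearly $M(C)\vDash\CS$, and $a\le b$ holds in $M(C)$ iff $b-a\in M(C)$. Collapsing $C$ to a point gives a homomorphism
onto~$\N^\infty$.

Conversely, if $M\vDash\CS$, then $M\smallsetminus\N$ is a cone in the ring of differences of~$M$. Indeed, it consists of
those $a$ for which $a-n\in M$ for all $n\in\N$, and it is closed under products because $ab-n=a(b-1)+(a-n)$.

Whether $M(C)$ satisfies order-free induction is a matter of additive torsion. The next lemma is essentially due to
Shepherdson~\cite{sh65,sh67}.
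\begin{Def}
A ring $R$ is \emph{tame} if some integer $e\ge1$ annihilates all its torsion elements, and for each $a\in R$ there is
$k\in\Z$ such that $au=ku$ for all torsion elements~$u$. In particular, torsion-free rings are tame.
\end{Def}
\begin{Lem}\label{lem:tame}
If $C$ is a nonempty cone in a tame ring~$R$, then $M(C)\vDash\io(=)$.
\end{Lem}
\begin{proof}
Let $\varphi(x)$ be a Boolean combination of equations $f(x)=0$ with $f\in R[x]$, and assume the premises of induction.
Then $\varphi$ holds on~$\N$. Fix $a\in C$, and let $e,k$ be as in the definition.

If $f$ has more than $\deg f$ zeros in a coset $b+\Z$, the corresponding Vandermonde determinant is a nonzero integer that
annihilates the coefficients of $f(x+b)$, so all coefficients of $f$ are torsion. Thus, if $f$ has a nontorsion
coefficient, then $f(a-en)\ne0$ and $f(k+en)\ne0$ for large $n\in\N$. If all its coefficients are torsion, then
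$f(a-en)=f(k)=f(k+en)$. Hence $\varphi(a-en)$ is equivalent to $\varphi(k+en)$ for large~$n$, and the latter is true.
Applying the induction step $en$ times gives~$\varphi(a)$.
\end{proof}

\subsection{The sector model}

One cone turns out to be enough for all systems of equations.
\begin{Def}
For a real closed field $K$ and $m\in K$, put
\[U_m(K)=\{z\in K[i]:\re z>m\text{ and }\re z>m\,|\im z|\}.\]
Let $\R^*$ be a nonprincipal ultrapower of $\R$ over~$\N$, and $C_\infty=\bigcap_{m\in\N}U_m(\R^*)$.

A system of equations in $n$ variables \emph{escapes} if it has a solution in $U_m(\R)^n$ for every $m\in\N$. For $n=0$,
this means that it is true.
\end{Def}
The elements of $C_\infty$ are the numbers $w(1+\varepsilon)$, where $w\in\R^*$ is positive and infinite, and
$\varepsilon\in\R^*[i]$ is infinitesimal. So $C_\infty$ is a cone, closed under multiplication by positive rationals. By
\L o\'s's theorem, a system escapes iff it has a solution in~$C_\infty^n$. Since $U_m$ shrinks as $m\ge1$ grows, escaping is
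expressed by a first-order sentence about~$\R$, and is decidable by Tarski's theorem.

\begin{Exm}\label{exm:eq}
The equations $2x=2y+1$ and $x^2+y^2+1=2xy$ escape: take $x=y+\frac12$ and $x=y+i$, respectively. The equation
$x^2+y^2+1=xy$ is solvable in~$\N^\infty$, but not in~$M(C_\infty)$.
\end{Exm}

The following proposition is a relative of the theorem of Einsiedler and Tuncel~\cite{et} on ideals that contain a
polynomial with positive coefficients, and of its tropical interpretation by Speyer and Williams~\cite{sw}. We derive it
from three classical facts.
\begin{itemize}
\item (Krivine~\cite{kri}) Let $B$ be a $\Q$-algebra, and $B^+\supseteq\Q_{\ge0}$ a subsemiring such that $-1\notin B^+$,
and for each $b\in B$ there is $m\in\N$ with $m+b\in B^+$. Then some ring homomorphism $B\to\R$ is nonnegative on~$B^+$.
\item (Chevalley; see~\cite{ep}) A homomorphism from a subring of a field $L$ to $\C$ extends to a place
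$L\to\C\cup\{\infty\}$.
\item (A.~Robinson~\cite{rob}) Two algebraically closed, nontrivially valued fields with a common valued subfield satisfy
the same sentences with parameters from that subfield.
\end{itemize}

\begin{Prop}\label{prop:escape}
If a system $E$ in $n\ge1$ variables has a solution $a_1,\dots,a_n$ in a cone, then $E$ escapes.
\end{Prop}
\begin{proof}
Let the cone be $C\sset R$. The set $\Sigma=C\cup\N_{>0}$ is closed under sums and products, and avoids~$0$. So
$A=\Sigma^{-1}R$ is a nonzero $\Q$-algebra, and $H=\{s/t:s,t\in\Sigma\}$ is a group of units of~$A$ that is closed under
addition. In particular, $0\notin H$ and $-1\notin H$. Put
\[B=\{b\in A:m+b\in H\text{ and }m-b\in H\text{ for some }m\in\N\}.\]
This is a $\Q$-subalgebra of~$A$, because $2(mm'+bb')=(m+b)(m'+b')+(m-b)(m'-b')$. Krivine's theorem, applied to
$B^+=B\cap(H\cup\{0\})$, gives a homomorphism $\phi\colon B\to\R$ that is nonnegative on~$B^+$.

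Choose a prime ideal $\mathfrak p$ of $A$ disjoint from the multiplicative set $B\smallsetminus\ker\phi$. Let $L$ be an
algebraically closed field containing $A/\mathfrak p$; we keep the same names for the images of elements of~$A$. Then
$\phi$ factors through the image of $B$ in~$L$, and extends to a place $\lambda\colon L\to\C\cup\{\infty\}$. Let $v$ be
its valuation. If $h\in H$, then $1/(1+h)$ and $h/(1+h)$ are elements of $H$ with sum~$1$, so both lie in~$B^+$.
Consequently,
\[\lambda(h)\in[0,\infty]\qquad\text{for all }h\in H.\]
As $a_j-m\in H$ for every $m\in\N$, we get $\lambda(a_j)=\infty$, that is, $v(a_j)<0$.

The values $v(a_j)$ generate a free abelian group. An invertible monomial change of variables thus gives Laurent monomials
$u_1,\dots,u_r,c_1,\dots,c_{n-r}$ in~$\vec a$ such that the $v(u_l)$ are linearly independent over~$\Z$, all $v(c_l)=0$, and
$a_j=\vec u^{\,\alpha_j}\vec c^{\,\beta_j}$ for some integer vectors $\alpha_j,\beta_j$. Since $c_l\in H$, the residues
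$\gamma_l=\lambda(c_l)$ are positive reals. The field $L$ is algebraically closed of residue characteristic~$0$, so we can
lift $k=\Q(\vec\gamma)\sset\R$ to a subfield of its valuation ring, which we identify with~$k$. Put
$w_j=\vec u^{\,\alpha_j}\vec\gamma^{\,\beta_j}\in k(\vec u)$. Then $v(w_j)<0$, and $L$ satisfies
\begin{equation}\label{eq:near}
\exists\vec z\,\Bigl(E(\vec z)\land\bigwedge_jv(z_j/w_j-1)>0\Bigr),
\end{equation}
as witnessed by~$\vec a$.

Distinct monomials in $\vec u$ have distinct values. We can therefore order $k(\vec u)$ by giving each nonzero polynomial
the sign of the coefficient of its monomial of least value. In this order, the valuation ring of $k(\vec u)$ consists of
the finite elements, and each $w_j$ is positive and infinite. Let $K$ be the real closure of $k(\vec u)$. The finite
elements of $K[i]$ form a valuation ring extending that of $k(\vec u)$, so \eqref{eq:near} holds in $K[i]$ by Robinson's
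theorem. Its witnesses lie in $U_m(K)$ for every $m\in\N$. By Tarski's theorem, $E$ has a solution in each $U_m(\R)^n$.
\end{proof}

\subsection{Induction for inequalities}

The sector model satisfies $\io(=)$ by Lemma~\ref{lem:tame}, but it does not satisfy~$I(\le)$: for $a\in C_\infty$, the
condition $a+ix\in M(C_\infty)$ is inductive in~$x$, and fails at $x=a$. We repair this by adjoining counterexamples to the
offending induction steps.

\begin{Def}
A \emph{rational pair} $(R,C)$ consists of a $\Q$-algebra $R$ and a nonempty cone $C\sset R$ closed under multiplication by
positive rationals. An \emph{extension} of it is a rational pair $(R',C')$ with $R\sset R'$ and $C'\cap R=C$.

A polynomial $f\in R[x]$ \emph{breaks} in $(R',C')$ if there is $b\in M(C')$ such that $f(b)\in M(C')$ and
$f(b+1)\notin M(C')$. The pair $(R,C)$ is \emph{closed} if every $f\in R[x]$ that breaks in some extension already breaks
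in~$(R,C)$.
\end{Def}
Breaking persists in extensions, and the union of a chain of extensions is an extension. By the usual transfinite
iteration, every rational pair has a closed extension.

\begin{Prop}\label{prop:le}
If $(R,C)$ is closed, then $M(C)\vDash\io(=)+I(\le)$.
\end{Prop}
\begin{proof}
Put $M=M(C)$. Lemma~\ref{lem:tame} gives $M\vDash\io(=)$. An inequality with parameters says $f(x)\in M$ for some
$f\in R[x]$. So assume that $f(0)\in M$, and that $f$ does not break in $(R,C)$, hence in no extension. Then $f(\N)\sset M$,
and we must show $f(C)\sset M$.

We have $C+\Q\sset C$ and $C\cap\Q=\varnothing$. The set $W=\Q_{\ge0}\cup C$ is a semiring with $W+C\sset C$, in which sums
and products of nonzero elements are nonzero. Let $\PP$ be the semiring of all $g\in R[x]$ such that $g(x+m)\in W[x]$ for
some, hence all sufficiently large, $m\in\N$. A nonconstant element of $\PP$ maps $C$ into~$C$, so it suffices to prove
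$f\in\PP$.

This is clear if $f\in\Q[x]$, as $f$ is nonnegative on~$\N$. Otherwise, $f(n)$ is rational for only finitely many $n\in\N$
by interpolation, so $f(n)\in C$ for large~$n$. Consider the increasing union of semirings
$\Pi=\bigcup_{m\in\N}\PP[f-m]$, and put
\[C'=\{h\in R[x]:h-q\in\Pi\text{ for all }q\in\Q\}.\]
This set contains $C$, $x$, and~$f$. It is closed under sums, integer shifts, and positive rational multiples, and under
products because $hh'-q=h(h'-1)+(h-q)$. Every $h\in\Pi$ satisfies $h(n)\in W$ for large~$n$, whence $C'\cap R=C$. Thus
$(R[x],C')$ is an extension of $(R,C)$. Since $f$ does not break at $b=x$, we obtain $f(x+1)\in\Pi$. That is,
\[f(x+1)=g_0+H\cdot(f-m),\qquad H=\sum_{j\ge1}g_j\cdot(f-m)^{j-1},\]
for some $m\in\N$ and $g_j\in\PP$.

\begin{Cl}
$H$ is a rational constant $q\in[0,1]$.
\end{Cl}
Suppose not. If $g_j\ne0$ for some $j\ge2$, then $H(n)\in C$ for large~$n$. Otherwise $H=g_1$, and $H(n)$ is eventually
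in~$C$, or is rational and tends to infinity, or is a rational constant above~$1$. In all cases, there are rationals
$\lambda>\mu>1$ such that $H(n)-\lambda\in W$ for large~$n$. For large~$n$, we then have
\[f(n+1)-\mu f(n)=g_0(n)+(H(n)-\lambda)(f(n)-m)+\bigl((\lambda-\mu)f(n)-\lambda m\bigr)\in W.\]
Let $V$ be the $\Q$-span of the coefficients of~$f$. The set $W\cap V$ is closed under nonnegative rational combinations,
and it omits $-f(n)$ for large~$n$. Hence some nonzero $\Q$-linear map $\ell\colon V\to\R$ is nonnegative on it: apply
Farkas's lemma to its finite subsets, and use compactness of the unit sphere. Now $p(n)=\ell(f(n))$ is a nonzero real
polynomial that is eventually positive and satisfies $p(n+1)\ge\mu p(n)$. This is impossible, which proves the claim.

\medskip
Write $\Delta h=h(x+1)-qh(x)$. We have $\Delta f=g_0-qm$, where $g_0=\sum_j\kappa_j(x-m')^j$ for some $m'\in\N$ and
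$\kappa_j\in W$. As $0\le q\le1$, there are $p_j\in\Q[x]$ with positive leading coefficients such that
$\Delta p_j=(x-m')^j$. The constant $-qm$ is the image under $\Delta$ of a rational polynomial of degree at most~$1$, and
the kernel of $\Delta$ on $R[x]$ contains only constants. Therefore
\[f=c+rx+\sum_j\kappa_jp_j\]
for some $c\in R$ and $r\in\Q$.

Let $n$ be large. The constant coefficient of $f(x+n)$ is $f(n)\in C$, and its coefficients of degree at least~$2$ lie
in~$W$. Its linear coefficient is $r+\sum_j\kappa_jp_j'(n)$. This is in~$C$ if $\kappa_j\in C$ for some nonconstant~$p_j$.
If there is no such~$j$, then $f-f(0)\in\Q[x]$, and the linear coefficient is positive whenever $\deg f\ge2$. So $f\in\PP$,
unless $f=c'+r'x$ with $r'$ a negative rational. In that case $c'=f(n)-r'n\in C$, and $b=-c'/r'\in C$ satisfies $f(b)=0$
and $f(b+1)=r'\notin M$. This contradicts the assumption that $f$ does not break.
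\end{proof}

\begin{Thm}\label{thm:dio}
Let $T$ be a theory that proves $\CS$ and is provable in $\io(=)+I(\le)$. Then $\dio T$ is the set of systems solvable in
$M(C_\infty)$, and it is decidable. This applies in particular to $I(=,\ne)$, $\io(=)$, and $I(=,\ne,\le)$.
\end{Thm}
\begin{proof}
Suppose $E$ has a solution in a model of~$T$. Substitute the standard coordinates of the solution into~$E$. The remaining
ones lie in a cone, so the resulting system escapes by Proposition~\ref{prop:escape}, and $E$ is solvable in $M(C_\infty)$.
Conversely, $M(C_\infty)$ embeds in a model of~$T$ by Proposition~\ref{prop:le}, applied to a closed extension of
$(\R^*[i],C_\infty)$.

The following recursive procedure $\sol(E)$ tests solvability in $M(C_\infty)$.
\begin{enumerate}
\item If $E$ escapes, accept. If it does not and has no variables, reject.
\item Otherwise, find $m\in\N$ such that $E$ has no solution in $U_m(\R)^n$.
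\item For each variable $x_j$ and each $k\in\{0,\dots,m\}$, call $\sol$ on the result of substituting $k$ for $x_j$ in~$E$.
Accept iff one of these calls accepts.
\end{enumerate}
Steps (i) and~(ii) are effective by Tarski's theorem, and each call has fewer variables, so the procedure halts. For
correctness of~(iii), note that $E$ has no solution in $U_m(\R^*)^n$ either, while all elements of $M(C_\infty)$ other than
$0,\dots,m$ lie in $U_m(\R^*)$.
\end{proof}

\subsection{The universal fragment}

Once inequations are allowed, the sector model is no longer enough, as models of $\io(=)$ may have zero divisors and
torsion. We use instead rings that map to it. Consider a conjunction
\[\theta=\bigwedge_jf_j=0\land\bigwedge_jg_j\ne0\]
of integer polynomial equations and inequations.

\begin{Def}
A \emph{witness} for $\theta$ consists of an assignment of natural numbers to some of its variables, and a finite set of
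generators of an ideal $J\sset\Z[\vec y]$, where $\vec y$ are the other variables, such that:
\begin{enumerate}
\item after the assignment is substituted, $f_j\in J$ and $g_j\notin J$ for all~$j$;
\item the system stating that the generators of $J$ vanish escapes;
\item $\Z[\vec y]/J$ is tame.
\end{enumerate}
\end{Def}

\begin{Lem}\label{lem:wit}
$\theta$ is satisfiable in a model of $\io(=)$ if and only if it has a witness.
\end{Lem}
\begin{proof}
Right-to-left: if $\vec y$ is empty, then $J=0$ by~(ii), and $\theta$ is satisfied in~$\N$. Otherwise, (ii) gives a
homomorphism $\pi\colon\Z[\vec y]/J\to\R^*[i]$ sending $\vec y$ into~$C_\infty$. Then $C=\pi^{-1}(C_\infty)$ is a cone
containing~$\vec y$. The structure $M(C)$ satisfies $\io(=)$ by Lemma~\ref{lem:tame}, and $\theta$ holds in it by~(i).

Left-to-right: fix a solution in $M\vDash\io(=)$, and let $R$ be the ring of differences of~$M$. Assign to the variables
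with standard values these values. Let $J$ be the kernel of the evaluation map $\Z[\vec y]\to R$ at the other values, and
$R_0\cong\Z[\vec y]/J$ its image. The ideal $J$ is finitely generated. Condition~(i) is clear, and (ii) follows from
Proposition~\ref{prop:escape}.

For~(iii), let $u\in R$ and $du=0$ with $d\ge1$. Writing $u$ as a difference of two parameters, we can apply induction to
the formula $\bigvee_{k<d}xu=ku$. It follows that $Ru=\Z u$. The torsion ideal of $R_0$ is finitely generated as an ideal,
hence as a group, so it is finite. Decompose it as $\Z u_0\oplus G$, where the order $e$ of $u_0$ annihilates~$G$. Given
$a\in R_0$, choose $k\in\Z$ with $au_0=ku_0$. For every $u\in G$, we have
\[(a-k)u=(a-k)(u_0+u)\in\Z u\cap\Z(u_0+u)=0.\]
Thus $a$ acts on all torsion elements of $R_0$ as~$k$.
\end{proof}

\begin{Thm}\label{thm:univ}
The set of universal $L_Q$-sentences provable in $\io(=)$ is decidable.
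\end{Thm}
\begin{proof}
The set is recursively enumerable, so it suffices to enumerate its complement. By passing to disjunctive normal form and
using Lemma~\ref{lem:wit}, this amounts to enumerating witnesses. Condition~(ii) is decidable. Gr\"obner bases over~$\Z$
allow us to decide~(i), and to compute generators $u_1,\dots,u_s$ of the ideal $J\Q[\vec y]\cap\Z[\vec y]$~\cite{gtz}.
Their images generate the torsion ideal of $\Z[\vec y]/J$. Hence (iii) holds iff there are integers $k_j$ such that
$(y_j-k_j)u_l\in J$ for all $j,l$, and we can search for these.
\end{proof}

The systems in \cite{sh65,hw} also have a predecessor symbol $P$, with axioms $P0=0$ and $PSx=x$, which may occur in
induction formulas. Theorem~\ref{thm:univ} holds for this language too. In $M(C)$, each term $t(x)$ with parameters agrees,
on $C$ and on all large natural numbers, with a polynomial $f$ such that $f(x+m)$ has coefficients in $M(C)$ for some~$m$.
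This follows by induction on~$t$, taking for $Pt$ the polynomial $0$ if $f=0$, and $f-1$ otherwise. So the proof of
Lemma~\ref{lem:tame} applies unchanged, and $P$ can be eliminated from $\theta$ using extra variables.

Torsion also shows that $I(=,\ne)$ is strictly weaker than $\io(=)$, although they solve the same equations.
\begin{Exm}
Let $R=\Z[X,u]/(2u,u^2,(X^2-X)u)$. Let $C$ consist of the elements whose image in $R/(u)=\Z[X]$ is nonconstant with positive
leading coefficient. The torsion ideal is $uR$, and $R$ acts on it through
$\mathbb F_2[X]/(X^2-X)\cong\mathbb F_2\times\mathbb F_2$.

Suppose $f\in R[x]$ vanishes at infinitely many consecutive points of a coset $a+\Z$. Its coefficients are then torsion, so
it is evaluated coordinatewise in $\mathbb F_2\times\mathbb F_2$. Two consecutive points take both values in each
coordinate, hence $f$ vanishes on all of~$R$. It follows that $M(C)\vDash I(=,\ne)$. However, the formula $xu=0\lor xu=u$
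is inductive, and fails at $x=X$.
\end{Exm}

\section{Friedman's four schemata}

We will use the following results of Kovalyov~\cite{kov}:
\begin{itemize}
\item[(K1)] $I(=,\ne,\le,\nleq)$ is equivalent to~$\io$.
\item[(K2)] $I(\ne)$ together with commutativity of addition proves~$I(=)$.
\item[(K3)] $I(\le)$ does not prove $I(=)$, and the nonnegative part of $\Z[X]$ satisfies $I(=,\ne)$ but not~$I(\le)$.
\end{itemize}
Call a set $Z$ \emph{descending} if $Sx\in Z$ implies $x\in Z$. Induction for $\neg\varphi$ says that if the set defined by
$\varphi$ is nonempty and descending, then it contains~$0$.

\subsection{Implications}

\begin{Lem}\label{lem:impl}
$I(\ne,\le)$ proves $I(=)$. Each of $I(=,\nleq)$ and $I(\le,\nleq)$ proves~$\io$.
\end{Lem}
\begin{proof}
First, each of $I(\ne)$ and $I(\nleq)$ proves
\begin{equation}\label{eq:star}
r+x\le x\to r=0.
\end{equation}
Indeed, if $w+(r+a)=a$, then the sets $\{x:w+(r+x)=x\}$ and $\{x:r+x\le x\}$ are nonempty and descending. If either
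contains~$0$, then $r\le0$, so $r=0$.

Next, we derive the semiring axioms from $I(\le)$ and~\eqref{eq:star}. Since $S$ preserves~$\le$, induction gives $x\le x$.
Thus $x=r+x$ for some~$r$, and $r=0$ by~\eqref{eq:star}, so $0+x=x$. If $x\le y\le x$, write $y=r+x$; again $r=0$, so $y=x$.
Now consider, in this order, the laws
\begin{gather*}
(x+z)+y=x+(z+y),\qquad Sx+y=S(x+y),\qquad x+y=y+x,\qquad0\cdot y=0,\\
Sx\cdot y=xy+y,\qquad xy=yx,\qquad x(z+y)=xz+xy,\qquad(xz)y=x(zy).
\end{gather*}
Given the preceding laws, each holds for $y=0$, and its two sides at $Sy$ arise from its two sides at $y$ by applying the
same map. This map is $S$ for the first three laws, and of the form $v\mapsto v+w$ for the others. These maps
preserve~$\le$, the latter by associativity. So $I(\le)$ proves inequalities in both directions, and the law follows by
antisymmetry. In view of~(K2), we get $I(\ne,\le)\vdash I(=)$.

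It remains to derive $\io$ from $I(\nleq)$ and the semiring axioms; here we follow~\cite{kov}. If $y\nleq x$, the set
$\{z:x\le y+z\}$ contains~$x$. It is descending, because $r+x=y+Sz$ forces $r\ne0$. Hence $x\le y$. If $x+z=y+z$ with, say,
$y=r+x$, then $r=0$ by~\eqref{eq:star}. So any model is the nonnegative part of a discretely ordered ring. There, the
formulas $t\le s$, $t\ne s$, and $t=s$ are respectively equivalent to
\[Ss\nleq t,\qquad t^2+s^2\nleq2ts,\qquad S(2ts)\nleq t^2+s^2,\]
and (K1) applies.
\end{proof}

\subsection{A term model}

The term models of~\cite{jer} are made into models of $Q$ by adding a black hole. We cannot afford one, so we build the
predecessors into the terms. Nonstandard elements will be pairs $(\gamma,k)$, where the \emph{code} $\gamma$ names a
successor chain, and $k\in\Z$ is a position in it.

\begin{Def}
Given a set $G$ of generators, we define the set $\Gamma$ of codes and the set $F(G)=\N\cup(\Gamma\times\Z)$ by
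simultaneous induction. There are four kinds of codes:
\begin{enumerate}
\item $g$, for $g\in G$;
\item $[n\cdot\gamma]$, for $n\ge1$ and $\gamma\in\Gamma$;
\item $[b\cdot\gamma]_l$, for $b\in\Gamma\times\Z$, $\gamma\in\Gamma$, and $l\in\Z$;
\item $[a+\gamma]$, for $a\in F(G)$ and $\gamma\in\Gamma$, except when $a=([b\cdot\delta]_l,j)$ and $b=(\gamma,j)$ for some
$\delta,l,j$.
\end{enumerate}
Put $\alpha(a,\gamma)=[b\cdot\delta]_{l+1}$ in the exceptional case of~(iv), and $\alpha(a,\gamma)=[a+\gamma]$ otherwise.

We make $F(G)$ an $L_Q$-structure extending~$\N$. Let $S(\gamma,k)=(\gamma,k+1)$. For $n\in\N$, define $a+n$ and $a\cdot n$
by the recursion equations of~$Q$. Finally, let
\begin{align*}
a+(\gamma,k)&=(\alpha(a,\gamma),k),&0\cdot(\gamma,k)&=0,\\
n\cdot(\gamma,k)&=([n\cdot\gamma],nk)\quad(n\ge1),&b\cdot(\gamma,k)&=([b\cdot\gamma]_k,j)\quad(b=(\beta,j)).
\end{align*}
\end{Def}
The exceptional case says exactly that $b\cdot(\delta,l)+b=b\cdot(\delta,l+1)$. The other axioms are immediate, so
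$F(G)\vDash Q+0\cdot x=0$.

Call codes of kinds (iii) and~(iv) \emph{sum codes}. The map $\alpha$ is a bijection from $F(G)\times\Gamma$ onto the set of
sum codes. Thus, an element with a sum code is uniquely of the form $a+b$ with $b\notin\N$, and no other element has this
form.

Define sizes by $|n|=|g|=1$, $|(\gamma,k)|=|\gamma|$, $|[n\cdot\gamma]|=1+|\gamma|$, $|[b\cdot\gamma]_l|=1+|b|+|\gamma|$,
and $|[a+\gamma]|=1+|a|+|\gamma|$. Then
\begin{equation}\label{eq:size}
|\alpha(a,\gamma)|>|\gamma|,\qquad|\alpha(a,\gamma)|\ge|a|,
\end{equation}
and the second inequality is strict outside the exceptional case.

\begin{Lem}\label{lem:free}
Let $M\vDash Q+0\cdot x=0$. Any assignment of nonstandard elements of $M$ to the pairs $(g,0)$, $g\in G$, extends uniquely
to a homomorphism $\eta\colon F(G)\to M$. It maps pairs to nonstandard elements.
\end{Lem}
\begin{proof}
For nonstandard $y\in M$, the elements $S^ky$ are defined and nonstandard for all $k\in\Z$. Moreover, $x+y$ is nonstandard,
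and so is $x\cdot y$ if $x\ne0$ \cite[Lemma~2.4]{jer}. We are forced to put $\eta(\gamma,k)=S^k\eta(\gamma,0)$ and, by
recursion on size,
\[\eta([n\cdot\gamma],0)=n\cdot\eta(\gamma,0),\qquad\eta([b\cdot\gamma]_l,j)=\eta(b)\cdot\eta(\gamma,l),\qquad
\eta([a+\gamma],0)=\eta(a)+\eta(\gamma,0),\]
where $b=(\beta,j)$. In $M$, we have $x+S^ky=S^k(x+y)$ and $n\cdot S^ky=S^{nk}(n\cdot y)$ for nonstandard $y$ and $k\in\Z$.
These identities, together with $x\cdot y+x=x\cdot Sy$ in the exceptional case, show that $\eta$ preserves the operations.
\end{proof}

Let $F=F(\{g\})$ and $F'=F(\{g,h\})\supseteq F$. The point of the construction is that a distant element of any chain of $F$
behaves like a new generator.
\begin{Lem}\label{lem:generic}
Fix a code $\gamma$ of~$F$. For $k\in\Z$, let $e_k\colon F'\to F$ be the homomorphism that fixes $F$ and sends $(h,0)$ to
$(\gamma,k)$. Let $p,p'\in F'$.
\begin{enumerate}
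\item If $e_k(p)=e_k(p')$ for infinitely many~$k$, then $p=p'$.
\item If $e_k(p)\le e_k(p')$ for infinitely many~$k$, then $p\le p'$.
\end{enumerate}
\end{Lem}
\begin{proof}
The maps $e_k$ preserve kinds (ii) and~(iii) of codes, and send sum codes to sum codes. If $p\in F$, then $e_k(p)$ does not
depend on~$k$. If $p$ has code~$h$, then $|e_k(p)|=|\gamma|$.
\begin{Cl}
If the code of $p$ contains $h$, but is not~$h$, then $|e_k(p)|>|\gamma|$ for all but finitely many~$k$.
\end{Cl}
We use induction on~$|p|$. For codes of kinds (ii) and~(iii), the code of $e_k(p)$ is built from the images of the
constituents, one of which has size at least~$|\gamma|$. For a code $[a+\delta]$, the claim follows from~\eqref{eq:size},
unless $a=(h,i)$. In that case $e_k(a)=(\gamma,k+i)$, and the exceptional case of $\alpha$ can arise for at most one~$k$,
since it requires $k+i$ to be a number determined by~$\gamma$. This proves the claim.

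\medskip
(i): We use induction on $|p|+|p'|$. If one of $p,p'$ is standard, the result is clear. If $p=(h,i)$, then $p'\notin F$,
and the claim forces $p'=(h,i')$; clearly $i=i'$. So assume that neither code is~$h$. If one code is $g$, then so is the
other, and $p=p'$. Three cases remain.

Let $p=([n\cdot\delta],i)$ and $p'=([n'\cdot\delta'],i')$. Write $e_k(\delta,0)=(\delta_k,o_k)$ and
$e_k(\delta',0)=(\delta_k',o_k')$. For infinitely many~$k$, we have $n=n'$, $\delta_k=\delta'_k$, and $i+no_k=i'+no_k'$. So
$d=(i'-i)/n$ is an integer, and $e_k(\delta,0)=e_k(\delta',d)$. The induction hypothesis gives $\delta=\delta'$ and $d=0$.

Let the codes be $[b\cdot\delta]_l$ and $[b'\cdot\delta']_{l'}$. The code of $e_k(p)$ determines $e_k(b)$ and
$e_k(\delta,l)$, and likewise for~$p'$. By the induction hypothesis, $p$ and $p'$ have the same code. Since $e_k$ commutes
with~$S$, they also have the same position.

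Otherwise, both codes are sum codes, and at least one is of kind~(iv). Write $p=a+b$ and $p'=a'+b'$ with $b,b'\notin\N$. By
uniqueness of this decomposition in~$F$, we have $e_k(a)=e_k(a')$ and $e_k(b)=e_k(b')$ for infinitely many~$k$.
By~\eqref{eq:size}, the induction hypothesis applies to both pairs.

(ii): A standard element is below every pair, so the case $p\in\N$ is clear. Otherwise, for infinitely many~$k$, the
element $e_k(p')$ has a sum code, and its right summand is~$e_k(p)$. If $p'$ has a sum code, write $p'=a+b$ with
$b\notin\N$. Then $b=p$ by~(i), so $p\le p'$. The only other possibility is $p'=(h,i)$. Then $e_k(p)=(\delta,k+i)$ for
infinitely many~$k$, where $|\delta|<|\gamma|$. This is impossible both when $p\in F$, and when the code of $p$
contains~$h$.
\end{proof}

\begin{Prop}\label{prop:term}
$F$ satisfies $I(\ne,\nleq)$, but neither $I(=)$ nor~$I(\le)$.
\end{Prop}
\begin{proof}
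Let $\varphi(x)$ be an equation or an inequality with parameters from $F$ that defines a nonempty descending set~$Z$. It
suffices to find a standard element in~$Z$. If $Z$ contains a pair, it contains $(\gamma,k)$ for some $\gamma$ and
infinitely many~$k$. By Lemma~\ref{lem:generic}, $\varphi$ holds of $(h,0)$ in~$F'$.

Let $F^*$ be a nonprincipal ultrapower of $F$ over~$\N$, and $\nu\in F^*$ the class of the sequence $0,1,2,\dots$. By
Lemma~\ref{lem:free}, the diagonal embedding of $F$ extends to a homomorphism $F'\to F^*$ that sends $(h,0)$ to~$\nu$.
Homomorphisms preserve~$\varphi$, so $F^*\vDash\varphi(\nu)$. By \L o\'s's theorem, $Z$ meets~$\N$.

Since $g$ is not a sum code, there is no $r$ with $r+(g,0)=(g,0)$. But $I(=)$ proves $0+x=x$, and $I(\le)$ proves $x\le x$.
\end{proof}

\begin{Prop}\label{prop:dup}
$I(\nleq)$ does not prove $I(\ne)$.
\end{Prop}
\begin{proof}
Add to $F$ a second copy $\{g'\}\times\Z$ of the chain~$g$, with its natural successor. Let $\pi$ be the retraction onto $F$
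with $\pi(g',k)=(g,k)$. Put $a+n=S^na$ for $n\in\N$, $a+b=\pi(a)+\pi(b)$ for $b\notin\N$, and $a\cdot b=\pi(a)\cdot\pi(b)$.
This gives a model of~$Q$, and $\pi$ is a homomorphism.

Moreover, $\pi(a)\le\pi(b)$ implies $a\le b$. This is clear for standard~$a$. For nonstandard~$a$, the element
$\pi(b)=r+\pi(a)$ has a sum code, so $b=\pi(b)=r+a$. Thus, every set defined by an inequality is the preimage under $\pi$
of a set defined by an inequality in~$F$, and the model inherits $I(\nleq)$. On the other hand, $(g,0)+b=(g',0)+b$ for
nonstandard~$b$, whereas $I(\ne)$ proves cancellation.
\end{proof}

\begin{Thm}\label{thm:ten}
The theories $I(=)$, $I(\ne)$, $I(\le)$, $I(\nleq)$ are pairwise incomparable. Every $I(X)$ is equivalent to exactly one of
\[Q,\quad I(=),\quad I(\ne),\quad I(\le),\quad I(\nleq),\quad I(=,\ne),\quad I(=,\le),\quad I(\ne,\nleq),\quad
I(=,\ne,\le),\quad\io,\]
and the only inclusions among these are those given by inclusion of the sets~$X$, where $\io$ corresponds to the full set.
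\end{Thm}
\begin{proof}
By Lemma~\ref{lem:impl} and~(K1), the list is exhaustive. We must show that no theory in it proves a schema missing from
its name.

The theory $I(=,\ne,\le)$ does not prove $I(\nleq)$: it is consistent with $2x=2y+1$ by Example~\ref{exm:eq} and
Theorem~\ref{thm:dio}, while $\io$ is not.

The theory $I(=,\le)$ proves neither $I(\ne)$ nor $I(\nleq)$. Indeed, consider $\N^\infty$ with
$0\cdot\infty=\infty\cdot0=0$. Every term $t(x)$ with parameters is monotone and satisfies $t(\infty)=\sup_nt(n)$. So
$\N^\infty\vDash I(=,\le)$, but \eqref{eq:star} fails in it.

The remaining cases are covered by Propositions \ref{prop:term} and~\ref{prop:dup}, and by~(K3).
\end{proof}

\section{Computational complexity}

The procedure $\sol$ searches for its bounds~$m$, but they can be estimated in advance. We use the following case of
effective quantifier elimination \cite[Theorem~14.16]{bpr}. Consider an existential formula over $\R$ with one free and $k$
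quantified variables, built from $s$ integer polynomials of degree at most $d\ge2$ and coefficient bit-length at
most~$\tau$. An equivalent quantifier-free formula can be computed in time polynomial in $\tau$, $(sd)^k$, and the length of
the formula. Its polynomials have degree $d^{O(k)}$ and coefficient bit-length $\tau d^{O(k)}$.

\begin{Thm}\label{thm:nexp}
For $T$ as in Theorem~\ref{thm:dio}, $\dio T$ is in $\mathrm{NEXP}$, and it is $\mathrm{NP}$-hard.
\end{Thm}
\begin{proof}
Hardness holds for all consistent extensions of~$Q$ \cite[Corollary~3.2]{jer}.

Let the input have length~$\ell$. Every system $E$ arising in $\sol$ has at most $\ell$ equations and variables, and degree
at most~$\ell$. Let $\tau\ge\ell$ bound the bit-length of its coefficients; initially $\tau=\ell^{O(1)}$. Splitting the
variables into real and imaginary parts, write an existential formula $\psi(m)$ stating that $E$ has a solution in
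$U_m(\R)^n$, and eliminate its quantifiers. By Cauchy's bound on roots, the truth value of $\psi(m)$ is constant from some
integer $m_0$ of bit-length $\tau\ell^{O(\ell)}$ onwards.

Hence $E$ escapes iff $\psi(m_0)$ holds, and otherwise we can use $m_0$ in step~(ii). In step~(iii), we guess the variable
and its value. The substitution multiplies $\tau$ by $\ell^{O(\ell)}$. There are at most $\ell$ rounds, so all bit-lengths,
and the total running time, are bounded by $\ell^{O(\ell^2)}$.
\end{proof}

\section{Conclusion}

Induction for equations, inequations, and inequalities together cannot tell the natural numbers from a thin complex sector
at infinity, as far as solving equations goes. The missing schema $I(\nleq)$ makes the order linear, and with it discrete.
It rules out elements such as $\frac12$ and~$i$ from the ring of differences, and our argument does not apply to the
resulting theory~$\io$.

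Of the nine proper fragments in Theorem~\ref{thm:ten}, six are now known to have a decidable problem for single equations.
For $I(=,\ne)$ and $I(=,\ne,\le)$ this is Theorem~\ref{thm:dio}, and for $Q$ it is the main result of~\cite{jer}. The
theories $I(=)$, $I(\le)$, and $I(=,\le)$ prove $0\cdot x=0$ and hold in~$\N^\infty$, so they are covered by
\cite[Proposition~2.5 and Section~4]{jer}; see also~\cite{kov}. The other three have neither a black hole nor ring
identities, and we leave them open.
\begin{Prob}
Is Diophantine satisfiability decidable for $I(\ne)$, $I(\nleq)$, and $I(\ne,\nleq)$?
\end{Prob}
There is also a gap in Theorem~\ref{thm:nexp}, and the proof of Theorem~\ref{thm:univ} gives no time bound at all.
\begin{Prob}
What is the exact complexity of $\dio{\io(=)}$, and of the universal fragment of $\io(=)$?
\end{Prob}

\end{document}
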